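\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erfc}{erfc}

\title[Multi-particle DLA in a channel]{Multi-particle diffusion-limited aggregation in a channel -- \\ The critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In multi-particle diffusion-limited aggregation, a Poisson cloud of random walkers of density $\lambda$ freezes onto a growing aggregate. On the line, the critical density for linear growth is $1$, by theorems of Kesten--Sidoravicius and Sly. We determine the critical density in every channel $\Z\times G$, where $G$ is a finite connected graph. It equals the density $\rho(G)$ of ordinary, one-particle DLA in the same channel. Above $\rho(G)$ the front has a deterministic positive speed. Below $\rho(G)$ its position is asymptotic to $\kappa\sqrt t$, with $\kappa$ an explicit function of $\lambda/\rho(G)$.
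\end{abstract}

\maketitle

\section{Introduction}

Multi-particle diffusion-limited aggregation (MDLA) \cite{RM,V} is a relative of the DLA model of Witten and Sander \cite{WS} in which all the particles are present from the start. We study it in the \textbf{channel} $\Z\times G$, where $G$ is a finite connected graph with $m$ vertices. Strips and cylinders of any width and dimension are examples. The set $\{k\}\times G$ is called layer $k$.

At time $0$ the aggregate $A_0$ consists of the layers $k\le0$, and the other sites carry independent Poisson$(\lambda)$ numbers of particles. Each particle crosses each adjacent edge at rate $1$. When a particle at $x$ tries to jump into the aggregate, $x$ joins the aggregate and all particles at $x$ freeze. We write $A_t$ for the aggregate at time $t$, and $h_t$ for its height, the index of the highest layer that it meets.

The basic problem is to find the densities at which the growth is linear. The answer is known on the line, through work of Kesten and Sidoravicius, of Sly, and of Elboim, Nam and Sly.

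\begin{thm}[\cite{KS,S,ENS}]\label{T:line}
Let $G$ be a single vertex.
\begin{itemize}
\item If $\lambda<1$ then $h_t$ grows with exponent $1/2$.
\item If $\lambda=1$ then $h_t$ grows with exponent $2/3$.
\item If $\lambda>1$ then $h_t$ grows linearly.
\end{itemize}
\end{thm}

Beyond the line much less is known. On $\Z^d$, $d\ge2$, linear growth was proved for densities above $5/6$ in \cite{S}, and for exclusion particles at density close to $1$ by Sidoravicius and Stauffer \cite{SS}. Eldan conjectured that it holds at every positive density (see \cite{DS}). A percolative variant is studied in \cite{PWZ}. For channels, Uwaha and Saito \cite{US} predicted in 1989, from simulations of a lattice gas and a heuristic comparison with DLA, that there is a critical density below which steady growth is impossible.

To our knowledge, the critical density has not been identified, or shown to be sharp, for any $G$ with $m\ge2$. On the line every new site raises the height by one, and the value $1$ comes from conservation of mass. In a channel the aggregate has holes, and their frequency depends on how fast it grows. No monotonicity in $\lambda$ is known.

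We solve this problem for all $G$. Consider ordinary DLA in the channel, with the same gluing rule and with particles released one at a time from $+\infty$. Its limit aggregate occupies a deterministic fraction $\rho=\rho(G)$ of the sites above layer $0$ (see Section~\ref{s:seal}), and $\rho<1$ unless $m=1$.

\begin{thm}\label{T:super}
If $\lambda>\rho(G)$, there is a constant $v=v(G,\lambda)\in(0,\infty)$ such that $h_t/t\to v$ a.s.
\end{thm}

\begin{thm}\label{T:sub}
If $0<\lambda<\rho(G)$ then $h_t/\sqrt t\to\kappa$ a.s., where $\kappa$ is the unique positive solution of
\begin{equation}\label{e:kappa}
\kappa\, e^{\kappa^2/4}\int_{\kappa/2}^\infty e^{-z^2}\,dz=\frac{\lambda}{\rho(G)}.
\end{equation}
If $\lambda=\rho(G)$ then $h_t/\sqrt t\to\infty$ a.s.
\end{thm}

The method comes from Amir's work \cite{A} on the one-dimensional long-range DLA of \cite{AABK}. He bounds the depth to which particles penetrate the aggregate, uniformly in its shape. Domination by i.i.d.\ variables then gives renewal times, and these give a limiting density. We use this scheme twice. First, a bound that is uniform in the aggregate, and now also in the state of the cloud, cuts the growth into cycles separated by layers that no particle can pass. For DLA the cycles are i.i.d.\ and define $\rho$. For MDLA they are not, because the cloud remembers the past. Second, once the growth is known to be linear, a version of the covering argument of \cite{A} produces times at which the cloud is renewed as well.

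The main new step lies between these two. We track the deficit, that is, the mass missing from the cloud ahead of the front. A slow cycle resembles a cycle of DLA, so it uses $\rho m$ particles per layer on average, while each layer supplies $\lambda m$. About the shape of a fast cycle we know nothing. However, it can only use the particles that it runs into, since there is no time for others to diffuse towards it. Cycles of intermediate speed are removed by averaging over many scales (Lemma~\ref{L:drift}). It follows that for $\lambda>\rho$ a large deficit cannot build up.

Section~\ref{s:prelim} sets up the cycles, and Section~\ref{s:growth} proves the two theorems, without using Theorem~\ref{T:line}. In Section~\ref{s:rho} we show that the critical density can be arbitrarily small. We also observe that the analogue of Eldan's conjecture for wide channels is equivalent to the vanishing of the density of DLA in them. The conjecture on $\Z^d$ itself remains open.

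\section{Preliminaries and notation}\label{s:prelim}

Constants $c,C>0$ depend only on $G$ and $\lambda$, and may change from line to line unless they are numbered. We denote by $R$ the random walk on the channel, with generator $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Its vertical displacement $Y$ jumps by $\pm1$ at rate $1$ each, independently of the $G$-coordinate. The symbols $\mathbf P,\mathbf E$ refer to this walk only.

Let $A$ be an aggregate of height $h$. Write $d_A(x)$ for the number of neighbours of $x$ in $A$, and $g_A(z,x)=g_A(x,z)$ for the expected time that the walk from $z$ spends at $x$ before hitting $A$. A particle started at $z\notin A$ is glued at $x$ with probability $\mu_A(z,x)=g_A(z,x)d_A(x)$. Put
\[
\gamma_A(x)=\frac1m\sum_{z\text{ in layer }h+1}g_A(z,x),\qquad \mu_A(x)=\gamma_A(x)d_A(x).
\]
A walk started far above $A$ enters layer $h+1$ at an almost uniform point. Hence there are numbers $\eps_L\to0$, independent of $A$, such that
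\begin{equation}\label{e:mix}
\|\mu_A(z,\cdot)-\mu_A\|_1\le\eps_L\qquad\text{for all $z$ above layer $h+L$.}
\end{equation}
\textbf{Ordinary DLA} is the Markov chain that starts at $A_0$ and adds to $A$ a site with law $\mu_A$.

\subsection{The cloud as a Poisson process of paths}

We use a standard description of the cloud, see \cite{S,BR,DS}. Let $\nu$ be the sum over all sites $x$ of the law of a two-sided walk $(w(s))_{s\in\mathbb R}$ with $w(0)=x$. It is invariant under time shifts, time reversal and vertical shifts. The particles follow the paths of a Poisson process $\Pi$ of intensity $\lambda\nu$ until they freeze. Those still free at time $t$ are the points of $\Pi$ in
\[
\cW_t=\{w:\ w(s)\notin A_s\text{ for all }0\le s\le t\}.
\]
Let $\F_t$ be generated by $(A_s)_{s\le t}$, and set
\begin{equation}\label{e:u}
u_t(x)=\nu\big(w\in\cW_t,\ w(t)=x\big)=\mathbf P_x\big(R_r\notin A_{t-r}\text{ for all }0\le r\le t\big).
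\end{equation}

\begin{lemma}\label{L:poisson}
Let $\tau$ be a finite stopping time of $(\F_t)$. Given $\F_\tau$ and $\Pi\setminus\cW_\tau$, the set $\Pi\cap\cW_\tau$ is a Poisson process on $\cW_\tau$ of intensity $\lambda\nu$. Consequently, in the filtration $(\F_t)$, a site $x\notin A_t$ is added at rate $\lambda d_{A_t}(x)u_t(x)$.
\end{lemma}

\begin{proof}
Paths that start in $A_0$ play no role, so discard them. A finite set $\xi\subset\Pi$ is the set of paths frozen by time $\tau$ exactly when two conditions hold. First, in the system consisting of $\xi$ alone, all paths freeze by time $\tau$. Second, $\Pi\setminus\xi$ is contained in the set $\cW_\tau$ of that system. By the multivariate Mecke formula, given $\xi$, the remaining paths form a Poisson process conditioned to have no points outside $\cW_\tau$. This is the first claim. The second follows because the conditional mean number of free particles at $x$ is $\lambda u_t(x)$.
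\end{proof}

In particular the height increases at rate at most $\lambda m$. The same bound holds if we keep only the particles that start below layer $n$. These finite systems therefore stabilise on bounded time intervals as $n\to\infty$. This constructs the process, and shows that finitely many particles freeze in finite time.

By \eqref{e:u}, $u_t$ vanishes on $A_t$, is nonincreasing in $t$, and solves $\partial_tu_t=\Delta u_t$ off $A_t$. Thus
\begin{equation}\label{e:super}
\Delta u_t\le0\quad\text{off }A_t.
\end{equation}
Let $U_t(k)\in[0,m]$ be the sum of $u_t$ over layer $k$, and put
\[
J_t(k)=U_t(k+1)-U_t(k),\qquad \cD_t(k)=\sum_{j>k}\big(m-U_t(j)\big).
\]
For $k>h_t$ we have $\partial_tU_t(k)=J_t(k)-J_t(k-1)\le0$. So $U_t$ is concave on $[h_t,\infty)$, and being nonnegative it is nondecreasing there. It follows that for $k\ge h_t$ and $s\le t$,
\begin{equation}\label{e:J}
0\le J_t(k)\le\frac{m}{k-h_t+1},\qquad \cD_t(k)-\cD_s(k)=\int_s^tJ_r(k)\,dr.
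\end{equation}

\subsection{Sealing times}\label{s:seal}

No particle can pass a layer that lies entirely in the aggregate. The next lemma shows that such layers are frequent, whatever the past.

\begin{lemma}\label{L:seal}
There is $p=p(G)>0$ for which the following holds, both in MDLA and in ordinary DLA. The height tends to infinity a.s. Whenever it reaches a new value $k$, the conditional probability that layer $k$ is filled before the height reaches $k+1$ is at least $p$.
\end{lemma}

\begin{proof}
The first claim is clear for DLA. In MDLA, on layer $h_t+1$ we have $u_t\ge\mathbf P(\min_{r\le t}Y_r\ge0)\ge c(1+t)^{-1/2}$. So the rate of increase of the height has infinite integral, and $h_t\to\infty$.

Suppose that the top layer $k$ is not full. As $G$ is connected, this layer has a site $x\notin A$ with $d_A(x)\ge1$. Every site $y$ of layer $k+1$ is joined to $x$ by a path of length at most $m$ that avoids $A$. Degrees are at most $m+1$, so \eqref{e:super} gives $u_t(y)\le(m+1)^mu_t(x)$. Hence sites are added to layer $k+1$ at most $m(m+1)^m$ times as fast as to layer $k$. At most $m-1$ additions fill layer $k$, so we may take $p=(1+m(m+1)^m)^{1-m}$. For DLA use $\gamma_A$, which is also superharmonic off $A$, in place of $u_t$.
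\end{proof}

\begin{defn}
The \textbf{sealing times} $0=\sigma_0<\sigma_1<\cdots$ are time $0$ and the successive times at which a new top layer becomes full. The interval $(\sigma_i,\sigma_{i+1}]$ is \textbf{cycle} $i$. We set
\[
b_i=h_{\sigma_i},\qquad H_i=b_{i+1}-b_i\ge1,\qquad T_i=\sigma_{i+1}-\sigma_i,
\]
and let $N_i\le mH_i$ be the number of sites above layer $b_i$ that are added in cycle $i$.
\end{defn}

By Lemma~\ref{L:seal}, given the past, $H_i$ is dominated by a geometric variable with parameter $p$. In ordinary DLA the pairs $(N_i,H_i)$ are i.i.d.\ copies of a pair $(N^*,H^*)$, and nothing is ever added below a full layer. By the law of large numbers, the limit aggregate of DLA has density
\begin{equation}\label{e:rho}
\rho=\frac{\E N^*}{m\,\E H^*}.
\end{equation}

We return to MDLA. Write $\alpha=\rho/\lambda$, and let $\P_i,\E_i$ denote conditioning on $\F_{\sigma_i}$. During cycle $i$, let $\varphi_t$ be the sum of $d_{A_t}(x)u_t(x)$ over the sites $x\notin A_t$ above layer $b_i$. Put
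\[
Q_i=\int_{\sigma_i}^{\sigma_{i+1}}\varphi_t\,dt,\qquad X_i=Q_i+H_i.
\]
In the clock $\lambda\int\varphi_t\,dt$, the additions counted by $N_i$ occur at rate $1$. Therefore
\begin{equation}\label{e:tails}
\lambda\,\E_iQ_i=\E_iN_i,\qquad \P_i(X_i>x)\le Ce^{-cx}.
\end{equation}

Finally, we describe the cloud at time $\sigma_i$ by
\begin{gather*}
W_i(k)=U_{\sigma_i}(b_i+k),\qquad y_i=W_i(1),\\
D_i^\ell=\sum_{k>\ell}\big(m-W_i(k)\big),\qquad D_i=D_i^0,\qquad M_i=\sum_{\ell\ge0}D_i^\ell .
\end{gather*}
We call $D_i$ the \textbf{deficit}. Note that $D_0=M_0=0$. Since $W_i$ is concave and nondecreasing with $W_i(0)=0$,
\begin{equation}\label{e:W}
0<y_i\le W_i(k)\le ky_i\qquad\text{for }k\ge1.
\end{equation}

\section{The growth of the aggregate}\label{s:growth}

\subsection{Estimates on cycles}

We first show that a cycle which starts in a depleted cloud consumes mass as ordinary DLA does.

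\begin{lemma}\label{L:slow}
There is a deterministic nondecreasing function $\omega$ with $\omega(0+)=0$ such that
\[
\big|\E_i[Q_i-\alpha mH_i]\big|\le\omega(y_i).
\]
\end{lemma}

\begin{proof}
We consider only sites above layer $b_i$. Fix $n$ and $L$, and look at the process at time $\sigma_i$ or just after one of the first $n-1$ additions of the cycle. Let $A$ be the current aggregate and $h$ its height. Restart the clock, and let $u_s,\varphi_s$ denote the deterministic evolution obtained if no further site is added. The next site is $x$ with probability
\[
\pi(x)=\int_0^\infty\lambda d_A(x)u_s(x)\,e^{-\lambda\int_0^s\varphi_r\,dr}\,ds,
\]
and $\sum_x\pi(x)=1$ by Lemma~\ref{L:seal}.

Let $f_s=-\Delta u_s=-\partial_su_s\ge0$ off $A$. The function $u_s$ is bounded and vanishes on $A$, which the walk hits a.s. By optional stopping $u_s(x)=\sum_zg_A(x,z)f_s(z)$, and so
\[
d_A(x)u_s(x)=\sum_zf_s(z)\mu_A(z,x),\qquad \varphi_s=\sum_zf_s(z).
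\]
Let $S$ be the set of sites outside $A$ in layers $b_i+1,\dots,h+L$. By \eqref{e:mix},
\[
\|d_Au_s-\varphi_s\mu_A\|_1\le2\sum_{z\in S}f_s(z)+\eps_L\varphi_s .
\]
Now $\int_0^\infty f_s(z)\,ds$ is at most the value of $u(z)$ at time $\sigma_i$. By \eqref{e:W}, these values have sum at most $(n+L)^2y_i$ over $S$. Therefore
\[
\|\pi-\mu_A\|_1\le2\lambda(n+L)^2y_i+\eps_L .
\]

So the first $n$ additions of the cycle can be coupled with those of a cycle of DLA, with failure probability at most $n$ times this bound. Take $n$ large, then $L$ large, then $y_i$ small. Since $(N_i,H_i)$ and $(N^*,H^*)$ have uniform exponential tails, $\E_i[N_i-\rho mH_i]$ tends to $\E[N^*-\rho mH^*]=0$ as $y_i\to0$, uniformly in the past. Divide by $\lambda$ and use \eqref{e:tails}.
\end{proof}

The remaining estimates hold for every realisation.

\begin{lemma}\label{L:balance}
For all $i<j$, $\ell\ge0$ and $k\ge1$ the following hold.
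\begin{enumerate}
\item\label{b:id} We have
\[
D_{i+1}^\ell-D_i^\ell+mH_i=\sum_{l=\ell+1}^{\ell+H_i}W_i(l)+\int_{\sigma_i}^{\sigma_{i+1}}J_t(b_{i+1}+\ell)\,dt,
\]
and the integral lies between $0$ and $\min\{Q_i,\,mT_i/(\ell+1)\}$. In particular $-mH_i\le D_{i+1}^\ell-D_i^\ell\le Q_i$.
\item\label{b:flux} $Q_i\le D_{i+1}-D_i+mH_i\le Q_i+H_i^2y_i$.
\item\label{b:M} $M_{i+1}\le M_i-D_i+mT_i$.
\item\label{b:sqrt} $D_j-D_i\le2m\sqrt{\sigma_j-\sigma_i}$.
\item\label{b:stall} $W_j(k)\le C(k+b_j-b_i)/\sqrt{\sigma_j-\sigma_i}$.
\item\label{b:T} $T_i\le CX_i^2/y_i^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:J},
\begin{equation}\label{e:shift}
D_{i+1}^\ell=D_i^{\ell+H_i}+\int_{\sigma_i}^{\sigma_{i+1}}J_t(b_{i+1}+\ell)\,dt .
\end{equation}
This is the identity in (\ref{b:id}), and \eqref{e:J} also gives the bound $mT_i/(\ell+1)$. Summing $\partial_tu_t=\Delta u_t$ over the sites outside $A_t$ in layers $b_i+1,\dots,b_{i+1}+\ell$ gives
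\[
\varphi_t-J_t(b_{i+1}+\ell)=-\sum_x\partial_tu_t(x)\ge0,
\]
which completes (\ref{b:id}). For $\ell=0$, the integral of the right side over the cycle is at most $\sum_{l=1}^{H_i}W_i(l)\le H_i^2y_i$. With the identity in (\ref{b:id}), this gives (\ref{b:flux}).

For (\ref{b:M}), sum \eqref{e:shift} over $\ell$, using $H_i\ge1$ and $\sum_{\ell\ge0}J_t(b_{i+1}+\ell)\le m$. For (\ref{b:sqrt}), put $\tau=\sigma_j-\sigma_i$ and $\ell=\lfloor\sqrt\tau\rfloor$. Then \eqref{e:J} gives $D_j\le m\ell+D_j^\ell\le m\ell+D_i+m\tau/(\ell+1)$.

Layer $b_i$ is full from time $\sigma_i$ on. So the walk in \eqref{e:u}, with $t=\sigma_j$, must avoid this layer for time $\sigma_j-\sigma_i$. The reflection principle gives (\ref{b:stall}).

Finally, layer $b_{i+1}+k$ has mass at least $y_i$ at time $\sigma_i$. By (\ref{b:stall}), it has mass at most $y_i/2$ at time $\sigma_{i+1}$ if $k+H_i\le cy_i\sqrt{T_i}$. The total loss above layer $b_{i+1}$ during the cycle is $\int J_t(b_{i+1})\,dt\le Q_i$. Hence $\frac12y_i(cy_i\sqrt{T_i}-H_i-1)\le Q_i$, and (\ref{b:T}) follows because $y_i\le m$.
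\end{proof}

\subsection{Densities $\lambda>\rho$}

Theorem~\ref{T:super} rests on the following bound on the mean duration of many cycles.

\begin{prop}\label{P:linear}
If $\lambda>\rho$, there is a constant $C_0$ such that for every $i$, a.s.,
\[
\limsup_{q\to\infty}\frac{\E_i\,\sigma_q}{q}\le C_0 .
\]
\end{prop}

We need three lemmas. The first two also cover $\lambda=\rho$, that is, $\alpha=1$. The first says that the mass consumed per site is, on average, essentially at most the larger of $\alpha$ and the density available near the front.

\begin{lemma}\label{L:drift}
Let $\alpha\le1$ and $\delta>0$. There are an integer $L$ and $\F_{\sigma_i}$-measurable variables $\bar D_i$, with $|\bar D_i-D_i|\le mL$ and $|\bar D_{i+1}-\bar D_i|\le mX_i$, such that
\[
\E_i\big[\bar D_{i+1}-\bar D_i+(1-a_i)mH_i\big]\le\delta,\qquad\text{where } a_i=\max\{\alpha,\,W_i(L)/m\}\le1.
\]
\end{lemma}

\begin{proof}
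For $1\le\ell\le L/2$ put $e_\ell=\E_i[D_{i+1}^\ell-D_i^\ell+(1-a_i)mH_i]$. By Lemma~\ref{L:balance}(\ref{b:id}) and \eqref{e:tails}, always $e_\ell\le C$. In two ranges of $y_i$ we get a better bound by estimating the sum and the integral in Lemma~\ref{L:balance}(\ref{b:id}).

Suppose $y_i\le\ell^{-2}$. By \eqref{e:W} the sum is at most $H_i(\ell+H_i)y_i\le2H_i^2/\ell$. The integral is at most $Q_i$. Since $a_i\ge\alpha$, Lemma~\ref{L:slow} gives $e_\ell\le C/\ell+\omega(\ell^{-2})$.

Suppose $y_i\ge\ell^{-1/8}$. If $H_i\le\ell$, the sum is at most $H_iW_i(L)\le a_imH_i$. Otherwise it is at most $mH_i^2/\ell$. By Lemma~\ref{L:balance}(\ref{b:T}), the integral is at most $mT_i/\ell\le CX_i^2\ell^{-1/2}$. So $e_\ell\le C\ell^{-1/2}$.

Now let $\ell_1\ge2$ and $\ell_{r+1}=\ell_r^{16}$, and set
\[
L=2\ell_q,\qquad \bar D_i=\frac1q\sum_{r=1}^qD_i^{\ell_r}.
\]
The intervals $(\ell_r^{-2},\ell_r^{-1/8})$ are disjoint, so $y_i$ lies in at most one of them. The average of the $e_{\ell_r}$ is therefore at most $C/q+C\ell_1^{-1/2}+\omega(\ell_1^{-2})$. This is less than $\delta$ when $q$ and $\ell_1$ are large.
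\end{proof}

To pass from mass to time we use the truncated deficit
\[
Z_i=\sum_{k\ge1}\big(\alpha m-W_i(k)\big)^+ .
\]

\begin{lemma}\label{L:Z}
Let $\alpha\le1$ and $i<j$. Then $Z_j\le D_j$, and:
\begin{enumerate}
\item\label{z:inc} $Z_j-Z_i\le D_j-D_i+(1-\alpha)m(b_j-b_i)$.
\item\label{z:time} $\sigma_j-\sigma_i\le C(Z_j+b_j-b_i)^2$.
\item\label{z:chunk} If $Z_{l+1}\le z$ and $H_l\le z$ for all $i\le l<j$, then $\sigma_j-\sigma_i\le Cz(z+b_j-b_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound $Z_j\le D_j$ is clear. As $W_j$ is nondecreasing,
\[
Z_j=\sup_{k\ge b_j}\big[D_j-\cD_{\sigma_j}(k)-(1-\alpha)m(k-b_j)\big].
\]
Every such $k$ is also allowed in the formula for $Z_i$, and $\cD_{\sigma_i}(k)\le\cD_{\sigma_j}(k)$. This proves (\ref{z:inc}).

By Lemma~\ref{L:balance}(\ref{b:stall}), each $k\ge1$ with $k+b_j-b_i\le c\sqrt{\sigma_j-\sigma_i}$ contributes at least $\alpha m/2$ to $Z_j$. Since $b_j-b_i\ge1$, this proves (\ref{z:time}).

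For (\ref{z:chunk}), divide the cycles into consecutive groups, each of which gains height at most $2z$, and all but the last at least $z$. Apply (\ref{z:time}) to each group.
\end{proof}

\begin{lemma}\label{L:round}
Let $\alpha<1$. There is a constant $C_1$ such that for every $\delta\in(0,1)$, the event
\begin{gather}
D_k\le D_j+2\delta n\quad\text{for all }i\le j\le k\le i+n,\label{e:r1}\\
\sigma_{i+n}-\sigma_i\le C_1(D_i^2+\delta n^2)\label{e:r2}
\end{gather}
has $\P_i$-probability tending to $1$ as $n\to\infty$, uniformly in $i$ and in the past.
\end{lemma}

\begin{proof}
Take $L$ from Lemma~\ref{L:drift}. The martingale part of $\bar D_k+\sum_{l<k}(1-a_l)mH_l$ has increments of bounded conditional variance. By Kolmogorov's inequality, with probability tending to $1$,
\begin{equation}\label{e:good}
D_k-D_j+\sum_{l=j}^{k-1}(1-a_l)mH_l\le2\delta n\qquad\text{for all }i\le j\le k\le i+n.
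\end{equation}
By \eqref{e:tails} we may also assume that $b_{i+n}-b_i\le Cn$ and that $X_l\le\delta n$ for $i\le l<i+n$. We take $n$ so large that $mL\le\delta n$. Clearly \eqref{e:good} implies \eqref{e:r1}.

Call $l\in[i,i+n)$ \emph{rich} if $W_l(L)>\alpha m$. If $l$ is rich then $Z_l\le mL$, and otherwise $a_l=\alpha$. Let $l_0$ be the first rich index, or $i+n$ if there is none. By \eqref{e:good},
\[
D_{l_0}+(1-\alpha)m(b_{l_0}-b_i)\le D_i+2\delta n .
\]
Lemma~\ref{L:Z}(\ref{z:time}) then gives $\sigma_{l_0}-\sigma_i\le C(D_i+\delta n)^2$.

For $l_0<k\le i+n$, let $l$ be the last rich index before $k$. By Lemma~\ref{L:Z}(\ref{z:inc}) and Lemma~\ref{L:balance}(\ref{b:id}), $Z_{l+1}\le mL+mX_l$. By Lemma~\ref{L:Z}(\ref{z:inc}) and \eqref{e:good}, $Z_k\le Z_{l+1}+2\delta n$. Thus $Z_k\le(m+3)\delta n$ for all these $k$, and Lemma~\ref{L:Z}(\ref{z:chunk}) gives $\sigma_{i+n}-\sigma_{l_0}\le C\delta n^2$. The constants do not depend on $\delta$, and \eqref{e:r2} follows.
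\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:linear}]
Set $C_2=5(m+1)C_1$, $C_3=2C_2+2$ and $K=16C_3$, and define
\[
\Psi_i=\sigma_i+M_i+C_3D_i^2 .
\]
Write $D=D_i$. By Lemma~\ref{L:balance}(\ref{b:M}), for any $n\ge1$,
\begin{equation}\label{e:Psi}
\Psi_{i+n}-\Psi_i\le(m+1)(\sigma_{i+n}-\sigma_i)-\sum_{l=i}^{i+n-1}D_l+C_3(D_{i+n}^2-D^2).
\end{equation}
Together with Lemma~\ref{L:balance}(\ref{b:id}) and Lemma~\ref{L:Z}(\ref{z:time}), this gives the crude bound
\begin{equation}\label{e:crude}
\Psi_{i+n}-\Psi_i\le C\Big(D+\sum_{l=i}^{i+n-1}X_l\Big)^2 .
\end{equation}

Suppose $D\ge1$, and take $n=\lceil KD\rceil$ and $\delta=K^{-2}$. Then $2\delta n\le D/4$. On the event of Lemma~\ref{L:round}, the first term on the right of \eqref{e:Psi} is at most $C_2D^2$. If $D_{i+n}\le D/2$, the right side is at most $(C_2-\frac34C_3)D^2\le-D^2$. If $D_{i+n}>D/2$, then \eqref{e:r1} shows that every $D_l$ in the sum is at least $D/4$, and that $D_{i+n}\le2D$. The right side is then at most $(C_2-K/4+3C_3)D^2\le-D^2$.

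Off this event we use \eqref{e:crude}, whose right side has conditional $L^2$ norm at most $CD^2$. By Lemma~\ref{L:round} and the Cauchy--Schwarz inequality, there is a constant $D_*$ such that $\E_i[\Psi_{i+n}-\Psi_i]\le0$ whenever $D\ge D_*$. When $D<D_*$ we take $n=1$ instead, and \eqref{e:crude} gives $\E_i[\Psi_{i+1}-\Psi_i]\le C_0$ for a constant $C_0>0$.

Iterating this choice of $n$ defines stopping times $i=i_0<i_1<\cdots$ with $\E_i\Psi_{i_q}\le\Psi_i+C_0q$. Since $\sigma_q\le\sigma_{i_q}\le\Psi_{i_q}$ and $\Psi_i<\infty$, the proposition follows.
\end{proof}

We now construct renewal times. Separating the particles by a space-time line that extends into the infinite past is a device taken from B\'erard and Ram\'irez \cite{BR}; see also \cite{S}.

\begin{proof}[Proof of Theorem~\ref{T:super}]
By \eqref{e:tails} there is a constant $C_4$ such that a.s.\ $\sum_{i<q}H_i^2\le C_4q$ for all large $q$. Let $E_q$ be the event that this inequality holds and $\sigma_q\le3C_0q$. By Proposition~\ref{P:linear}, $\P(E_q)\ge\frac12$ for large $q$. The proposition and Fatou's lemma also give $\P_i(\liminf_q\sigma_q/q\le2C_0)\ge\frac12$ for every $i$. By L\'evy's zero--one law, $E_q$ occurs infinitely often a.s.

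Put $\theta=1/(6C_0)$, $B=\lceil18C_4^2\rceil$ and $P_i=b_i-\theta\sigma_i$. Call $j\ge1$ \emph{clear} if
\[
P_i\le P_j\quad\text{and}\quad P_i+H_i\le P_j+B\qquad\text{for all }i<j .
\]
We claim that on $E_q$, $q\ge2$, at least $q/(18C_4)$ indices $j\le q$ are clear. Consider the indices $j\le q$ at which $\lfloor\max_{i\le j}P_i\rfloor$ increases. The increase at $j$ is at most $H_{j-1}$. The total increase is at least $q/3$, because $P_q\ge q/2$. By Cauchy--Schwarz there are at least $q/(9C_4)$ such indices, and they have distinct values of $\lfloor P_j\rfloor$. One of them fails to be clear only if $P_j$ is covered by an interval $[P_i,P_i+H_i-B)$ with $i<j$. This excludes at most $\sum_{i<q}H_i\mathbf 1_{\{H_i>B\}}\le C_4q/B$ indices, and the claim follows.

If $j$ is clear then $h_s\le P_j+B+\theta s$ for $0\le s\le\sigma_j$. Hence the set
\[
\cC_j=\{w:\ w(s)\text{ has height greater than }P_j+B+\theta s\text{ for all }s\in(-\infty,\sigma_j]\}
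\]
is contained in $\cW_{\sigma_j}$. It is the translate, by $b_j$ in space and $\sigma_j$ in time, of the deterministic set $\cC_0$. Call $j$ a \emph{renewal index} if it is clear and all free particles above layer $b_j$ at time $\sigma_j$ belong to $\cC_j$. The paths outside $\cC_j$ that are above layer $b_j$ at time $\sigma_j$ have $\nu$-measure
\[
m\sum_{k\ge1}\mathbf P\big(k+Y_r\le B-\theta r\text{ for some }r\ge0\big)<\infty .
\]
By Lemma~\ref{L:poisson}, there is a constant $p_1>0$ such that
\begin{equation}\label{e:ren}
\P_j(j\text{ is a renewal index})\ge p_1\qquad\text{whenever $j$ is clear.}
\end{equation}

If $i\le j$ are both clear then $\cC_j\subset\cC_i$. So for clear $j$, the renewal indices up to $j$ are determined by $\F_{\sigma_j}$ and $\Pi\setminus\cC_j$. Given this information, $\Pi\cap\cC_j$ is a translate of a Poisson process on $\cC_0$, by Lemma~\ref{L:poisson}. If $j$ is a renewal index, this process determines all later growth above layer $b_j$. It also determines the later renewal indices, since $k>j$ is clear as soon as the defining inequalities hold for $j\le i<k$. Thus the increments $(\Delta\sigma,\Delta b)$ between successive renewal indices are i.i.d., with a law that might a priori be defective.

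By the claim and \eqref{e:ren}, the expected number of renewals by time $3C_0q$ is at least $cq$ for large $q$. The elementary renewal theorem shows that the law is not defective and that $\E\Delta\sigma<\infty$. Also $\E\Delta b<\infty$, because $\limsup h_t/t\le\lambda m$. By the law of large numbers and the monotonicity of $h_t$,
\[
h_t/t\to v:=\E\Delta b\,/\,\E\Delta\sigma
\]
a.s.\ on the event that a renewal index exists. Hence $\P_j(h_t/t\to v)\ge p_1$ whenever $j$ is clear. A.s.\ infinitely many indices are clear, so L\'evy's zero--one law completes the proof.
\end{proof}

\subsection{Densities $\lambda\le\rho$}

For $\lambda<\rho$, fast growth might last a long time by building an aggregate sparser than that of DLA. We show that one sufficiently long pause can end it for good.

\begin{prop}\label{P:cold}
If $\lambda<\rho$ then $y_j\to0$ a.s.
\end{prop}

For $s\in[\sigma_i,\sigma_{i+1})$ write $\beta_s=b_i$, so that layer $\beta_s$ is full at time $s$. Since $\beta$ is nondecreasing and $Y$ has unit steps, \eqref{e:u} shows that for $x$ in a layer $k>h_t$,
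\begin{equation}\label{e:sandwich}
\mathbf P\big(k+Y_r>h_{t-r}\ \forall r\le t\big)\le u_t(x)\le\mathbf P\big(k+Y_r>\beta_{t-r}\ \forall r\le t\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:cold}]
By L\'evy's zero--one law, it suffices to bound $\P_i(y_j\to0)$ below by a positive constant. Our estimates are uniform in the past, so we renumber and shift time to have $i=0$ and $\sigma_0=0$.

Let $\gamma=(\alpha-1)/2>0$ and $\zeta_l=Q_l-(1+\gamma)mH_l$. By Lemma~\ref{L:slow}, there is $\eta>0$ such that $\E_l\zeta_l\ge0$ whenever $y_l\le\eta$. Put $S_j=\sum_{l=1}^{j-1}(\zeta_l-\E_l\zeta_l)$. By \eqref{e:tails} and Kolmogorov's inequality on dyadic blocks, there is a constant $C_5$ such that, with $\P_1$-probability at least $\frac12$,
\begin{equation}\label{e:S}
|S_j|+H_j\le C_5j^{2/3}\qquad\text{for all }j\ge1 .
\end{equation}
Let $t_0\ge1$ be a constant to be chosen. By Lemma~\ref{L:seal}, $\P_0(T_0\ge t_0,\ H_0=1)\ge pe^{-\lambda mt_0}$. We work on the intersection of this event with \eqref{e:S}.

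Suppose that $j\ge1$ and $y_1,\dots,y_{j-1}\le\eta$. For $1\le i\le j$, parts (\ref{b:flux}) and (\ref{b:sqrt}) of Lemma~\ref{L:balance} give
\[
S_j-S_i\le\sum_{l=i}^{j-1}\zeta_l\le2m\sqrt{\sigma_j-\sigma_i}-\gamma m(b_j-b_i).
\]
Thus $b_j-b_i\le(2/\gamma)\sqrt{\sigma_j-\sigma_i}+Cj^{2/3}$. Taking $i=1$ shows that $j\le C\sqrt{\sigma_j}$. Using the bounds on the $H_l$ as well, we get
\[
b_j-\beta_s\le(2/\gamma)\sqrt{\sigma_j-s}+C_6\sigma_j^{1/3}\qquad\text{for }0\le s\le\sigma_j,
\]
where $C_6$ does not depend on $t_0$. By \eqref{e:sandwich}, $y_j\le m\psi(\sigma_j)$, where
\[
\psi(t)=\mathbf P\big(1+Y_r>-(2/\gamma)\sqrt r-C_6t^{1/3}\text{ for all }r\le t\big).
\]
Donsker's theorem and the law of the iterated logarithm at time $0$ show that $\psi(t)\to0$ as $t\to\infty$. Choose $t_0$ so that $m\psi(t)\le\eta$ for $t\ge t_0$. Then $y_j\le\eta$. By induction $y_j\le m\psi(\sigma_j)$ for all $j\ge1$, and so $y_j\to0$.
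\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sub}]
By \eqref{e:tails}, a.s.\ $H_j=o(j)$ and $j\le b_j\le\sum_{l<j}H_l^2=O(j)$.

Let $\lambda=\rho$. Then $a_i=1$ in Lemma~\ref{L:drift}. The martingale law of large numbers gives $\limsup D_j/j\le\delta$ for every $\delta>0$, so $D_j=o(j)$. Lemma~\ref{L:Z}(\ref{z:chunk}) then gives $\sigma_j=o(j^2)$. Since $h_t\ge j$ for $t\in[\sigma_j,\sigma_{j+1})$, we get $h_t/\sqrt t\to\infty$.

Now let $\lambda<\rho$, so that $y_j\to0$ by Proposition~\ref{P:cold}. Lemma~\ref{L:balance}(\ref{b:flux}), Lemma~\ref{L:slow} and the martingale law of large numbers give
\begin{equation}\label{e:stefan}
b_j+\frac{D_j}m=\frac1m\sum_{l<j}Q_l+o(j)=(\alpha+o(1))\,b_j .
\end{equation}
Let $\kappa^-$ and $\kappa^+$ be the lower and upper limits of $b_j/\sqrt{\sigma_j}$. They are finite by \eqref{e:stefan} and Lemma~\ref{L:balance}(\ref{b:sqrt}), as $\alpha>1$. Since $b_{j+1}/b_j\to1$, they are also the lower and upper limits of $h_t/\sqrt t$ and of $\beta_t/\sqrt t$.

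Summing the complementary probabilities in \eqref{e:sandwich} at $t=\sigma_j$ gives
\[
\mathbf E\max_{r\le t}(\beta_{t-r}-Y_r)\le b_j+\frac{D_j}m\le\mathbf E\max_{r\le t}(h_{t-r}-Y_r).
\]
For a standard Brownian motion $\mathsf B$ and $z\ge0$ define
\[
\Phi(z)=\mathbf E\max_{0\le r\le1}\big(z\sqrt{1-r}+\sqrt2\,\mathsf B_r\big).
\]
This function is $1$-Lipschitz. The variables $t^{-1/2}\max_{r\le t}|Y_r|$ are bounded in $L^2$, so Donsker's theorem and \eqref{e:stefan} give
\[
\alpha\kappa^+\le\Phi(\kappa^+),\qquad \alpha\kappa^-\ge\Phi(\kappa^-).
\]
The function $\Phi(z)-\alpha z$ is positive at $0$ and decreases strictly to $-\infty$. It has a unique zero $\kappa$, and the two inequalities say that $\kappa^+\le\kappa\le\kappa^-$. Hence $h_t/\sqrt t\to\kappa$.

It remains to compute $\Phi$. The function $\erfc(x/(2\sqrt t))/\erfc(z/2)$ is a bounded solution of the heat equation in $\{x>z\sqrt t\}$, with boundary value $1$ and initial value $0$. By optional stopping, its value at $(x,1)$ is the probability that the maximum defining $\Phi(z)$ is at least $x$. Therefore
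\[
\Phi(z)=z+\int_z^\infty\frac{\erfc(x/2)}{\erfc(z/2)}\,dx=\frac{2e^{-z^2/4}}{\sqrt\pi\,\erfc(z/2)},
\]
and the equation $\Phi(\kappa)=\alpha\kappa$ is \eqref{e:kappa}.
\end{proof}

Equation \eqref{e:kappa} is the classical condition for a self-similar solution of the supercooled Stefan problem, here with latent heat $\rho(G)$. For the role of that problem in one-dimensional growth models, see Dembo and Tsai \cite{DT}.

\section{The critical density}\label{s:rho}

Formula \eqref{e:rho} expresses the critical density through a single cycle of DLA. For narrow cylinders, the density of DLA has been evaluated by Markov chain methods by Kol and Aharony \cite{KA}. Benjamini and Yadin \cite{BY} showed, for a slightly different gluing rule, that it is small when $G$ is large and mixes rapidly. Here are some elementary bounds for our rule.

\begin{prop}
If $m=1$ then $\rho(G)=1$, and otherwise $1/m\le\rho(G)<1$. If all degrees of $G$ are at least $d\ge1$ then $\rho(G)\le8/\sqrt d$.
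\end{prop}

\begin{proof}
We have $H^*\le N^*\le mH^*$. If $m\ge2$, then with positive probability layer $2$ is filled while layer $1$ contains a single site of the aggregate, so $\rho<1$.

For the last claim we may assume $d\ge4$. Put $k=\lfloor\sqrt d\rfloor$, and suppose that the top layer $h$ contains $j$ sites of $A$. A walk from layer $h+1$ spends expected time $1$ there before it visits layer $h$. So $\gamma_A\ge1/m$ on layer $h+1$, and the next particle raises the height with probability at least $j/m$.

A walk from a vacant site of layer $h$ moves up, before it moves down or hits $A$, with probability at least $1/(j+2)$. Hence for $j<k$ the next particle joins layer $h$ with probability at least
\[
\frac{j(d-j)}{(j+2)m}\ge\frac d{6m}.
\]
The expected number of particles needed to raise the height is thus at most $6mk/d+m/k\le8m/\sqrt d$. Fatou's lemma gives the bound on $\rho$.
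\end{proof}

So on hypercubes, for example, the critical density tends to zero with the dimension. For channels approximating $\Z^d$, Theorems~\ref{T:super} and~\ref{T:sub} give at once the following equivalence.

\begin{coro}
Fix $d\ge2$ and let $G_N=(\Z/N\Z)^{d-1}$. The following are equivalent.
\begin{enumerate}
\item For every $\lambda>0$, MDLA on $\Z\times G_N$ grows linearly for all large $N$.
\item The density of ordinary DLA on $\Z\times G_N$ tends to $0$ as $N\to\infty$.
\end{enumerate}
\end{coro}

We do not know whether these statements hold. The second is the channel form of the conjecture that DLA has zero density, which is open \cite{DJ}. We end with two questions about the transition itself.

\begin{question}
Does $h_t$ grow with exponent $2/3$ at $\lambda=\rho(G)$ for every $G$, as it does on the line?
\end{question}

\begin{question}
Does $v(G,\lambda)$ tend to $0$ as $\lambda\downarrow\rho(G)$?
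\end{question}

\end{document}
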